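\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Cp}{\mathcal C_+}
\newcommand{\Cm}{\mathcal C_-}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\brac}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inv}{Inv}

\title[Radon inversion without the Fourier transform]
{Radon inversion over local fields without the Fourier transform}
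\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a local field $F$ and $n\ge2$, J.~Wang showed that the Radon transform
maps the smooth $K$-finite functions on $F^n\setminus\{0\}$ with bounded
support isomorphically onto those vanishing near $0$, and he computed the
inverse. We give a short elementary proof of this theorem, including all
three inversion formulas. For non-Archimedean $F$ it consists of a
telescoping sum and a dimension count. For Archimedean $F$ it consists of
factoring the transform into derivatives and Abel integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some notation}
\subsubsection{}
Throughout, $F$ is a local field, $n\ge2$, and $G=\GL_n(F)$. The subgroup
$K\subset G$ is $O(n)$ for $F=\bR$, $U(n)$ for $F=\bC$, and $\GL_n(\cO)$ for
a non-Archimedean field with ring of integers $\cO$. The coefficient field
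$E$ is $\bC$ in the first two cases and any field of characteristic $0$ in
the third.

\subsubsection{}
We write $\C$ for the smooth $K$-finite functions $F^n\setminus\{0\}\to E$,
where smooth means locally constant if $F$ is non-Archimedean. Those with
bounded support form the subspace $\Cp$. Those vanishing near $0$ form the
subspace $\Cm$.

\subsection{Subject of this article}
Integration over affine hyperplanes defines an operator
\[ M:\Cp\to\Cm. \]
The main theorem of \cite{W1} says that $M$ is an isomorphism and gives
$M^{-1}$ explicitly for non-Archimedean, real and complex $F$. The three
cases appear below as Theorems~\ref{thm:nonarch}, \ref{thm:real} and
\ref{thm:complex}. Our purpose is to prove them more simply.

The proofs in \cite{W1} compare $M$ with the Fourier transform. In the
non-Archimedean case this requires a Fourier theory for $\C_\pm$, the action
of two convolution algebras, and the transform of $\abs t^{n-1}$. In the
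Archimedean case it requires a slice theorem for non-integrable functions,
the transforms of homogeneous distributions, Mellin transforms, and
identities for the $\Gamma$-function.

We use none of these. The only result we quote is the decomposition into
spherical harmonics, which is needed to state the Archimedean formulas.
In its place there are two direct computations.

\subsubsection{}
For non-Archimedean $F$, we expand the inversion kernel in differences of
normalized indicator functions of balls. The Radon transform of each term is
supported on a narrow cone, and the width of the cone cancels the coefficient
of the term. The series then telescopes and gives a left inverse of $M$.
Surjectivity follows because, at a fixed level, $M$ is a linear map between
spaces of equal finite dimension over $E((T))$.

\subsubsection{}
For Archimedean $F$, a harmonic polynomial times a radial function is a
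derivative of another radial function. Since integration over parallel
hyperplanes commutes with derivatives, $M$ acts on each $K$-type as a product
of visibly invertible operators in one variable.

\subsection{Earlier work}
For $n=2$, the operator $M$ is the standard intertwiner of $\mathrm{SL}_2$,
and its inverse is used in \cite{DW}. Over non-Archimedean fields,
invertibility is due to Bezrukavnikov and Kazhdan \cite{BK}, who treat
reductive groups; see also \cite{W2}. For Schwartz functions there is an
older inversion formula of \v Cernov \cite{Ch}. Kochubei \cite{Ko} expresses
it through the Vladimirov operator, whose radial eigenfunctions
\cite[\S3.1]{Ko} are the functions $w_j$ of \S\ref{sect:beta}. Working over a
field of series in $T$ is the familiar device of treating an unramified
character as an indeterminate, as in \cite{Wal}.

Over $\bR$, inversion on each space of spherical harmonics goes back to
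Cormack \cite{Co} and Ludwig \cite{Lu}. The closest treatment to ours is
Rubin's \cite{Rub}, which studies the resulting Gegenbauer integrals by means
of Erd\'elyi--Kober operators. A variant of our Lemma~\ref{lem:dup} appears in
\cite[\S2.3]{Rub}. Lemma~\ref{lem:hobson} is Hobson's formula \cite{Ho}, and
we use it in the way it is commonly used to prove the Bochner--Hecke identity
(see \cite{Sh}). These ingredients are classical, and we reprove the ones we
need.

\subsection{Structure of the article}
Conventions are fixed in \S\ref{sect:radon}, and the non-Archimedean theorem
is proved in \S\ref{sect:nonarch}. In \S\ref{sect:arch} we show that $M$ is
invertible over $\bR$ and $\bC$ simultaneously. That section also contains a
quick proof that surjectivity fails without $K$-finiteness. The inverse is
identified with Wang's formulas in \S\ref{sect:real} and
\S\ref{sect:complex}.

\section{Recollections on the Radon transform}\label{sect:radon}

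\subsection{Norms and measures}
For non-Archimedean $F$ we use the normalized absolute value, the maximum
norm on $F^n$, and the Haar measure giving $\cO$ volume $1$. For Archimedean
$F$ we use the usual absolute value, the Euclidean norm, and Lebesgue
measure. Put $d=2$ if $F=\bC$ and $d=1$ otherwise. We write
$\xi\cdot x=\sum\xi_ix_i$, and $G$ acts on functions by $(gf)(x)=f(g^{-1}x)$.

\subsection{Radon transform}
For $\xi\ne0$, let $d\mu_\xi$ be the measure on the hyperplanes
$\xi\cdot x=t$ determined by $d\mu_\xi\,dt=dx$. If $f$ is smooth on
$F^n\setminus\{0\}$ with bounded support, set
\[ Mf(\xi)=\int_{\xi\cdot x=1}f(x)\,d\mu_\xi . \]
The integrand has compact support, and $Mf$ is smooth. We use three
properties of $M$.

First, since $\abs{\xi\cdot x}\le\norm\xi\norm x$,
\begin{equation}\label{eqn:local}
Mf(\xi)\text{ depends only on the values of $f$ on }
\{\norm x\ge\norm\xi^{-1}\}.
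\end{equation}
Second, a change of variables gives
\begin{equation}\label{eqn:equiv}
M(gf)=\abs{\det g}^d\,(g^T)^{-1}Mf,\qquad g\in G.
\end{equation}
Together these show that $M(\Cp)\subset\Cm$. Third,
\begin{equation}\label{eqn:sym}
\int\phi(\xi)\,Mf(\xi)\,d\xi=\int f(x)\,M\phi(x)\,dx,
\qquad f,\phi\in\Cp .
\end{equation}
Indeed, $\phi(\xi)f(x)$ has compact support on the smooth hypersurface
$\xi\cdot x=1$, and both sides are its integral against the measure
$\delta(\xi\cdot x-1)\,d\xi\,dx$.

\section{$F$ non-Archimedean}\label{sect:nonarch}

Let $\fp=\varpi\cO$ be the maximal ideal and $q=\#(\cO/\fp)$. Functions in
$\Cm$ are extended by zero to the origin.

\subsection{$K$-finite functions}
For $\ell\ge1$ let $K_\ell\subset K$ consist of the matrices congruent to $1$
modulo $\fp^\ell$. Its orbits are the balls
\begin{equation}\label{eqn:orbit}
K_\ell\,x=\{x' : \norm{x'-x}\le q^{-\ell}\norm x\}.
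\end{equation}
To reach such an $x'$, choose $i$ with $\abs{x_i}=\norm x$ and apply
$y\mapsto y+(y_i/x_i)(x'-x)$.

The space $\C$ is the union of the spaces $\C^{K_\ell}$ of invariants. Indeed,
the $K$-translates of $f\in\C$ span a finite-dimensional space $W$, whose
elements are determined by their values at finitely many points. For large
$\ell$, all elements of $W$ are constant on the $K_\ell$-orbits of these
points, so $K_\ell$ acts trivially on $W$. The converse inclusion is clear.
In particular $G$ preserves $\C_\pm$, and by \eqref{eqn:equiv}, $M$ maps
$\Cp^{K_\ell}$ to $\Cm^{K_\ell}$.

\subsection{Radon inversion formula}
Define distributions on $F$ by
\[
\brac{\abs{s-a}^{-n},\Phi}=\int_F\abs s^{-n}\bigl(\Phi(a+s)-\Phi(a)\bigr)ds,
\qquad
\beta=\frac{1-q^{n-1}}{1-q^{-n}}\bigl(\abs{s-1}^{-n}-\abs s^{-n}\bigr).
\]
They take rational values on indicator functions of balls, so they make sense
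over $E$. Identities between them may be checked on real-valued test
functions.

For $\varphi\in\Cm$, $x\ne0$, and a compact open subgroup
$\Lambda\subset F^n$, put
\[ I_\Lambda(\varphi,x)=\int_\Lambda\beta(\xi\cdot x)\varphi(\xi)\,d\xi . \]
This means that $\beta$ is applied to the test function obtained by
integrating $1_\Lambda\varphi$ over the hyperplanes $\xi\cdot x=s$.

\begin{thm}\label{thm:nonarch}
The map $M:\Cp\to\Cm$ is bijective. For $\varphi\in\Cm$ and $x\ne0$,
\[ (M^{-1}\varphi)(x)=I_\Lambda(\varphi,x) \]
for all sufficiently large $\Lambda$.
\end{thm}

In \cite{W1} the stable value of $I_\Lambda(\varphi,x)$ is called
$(A_\beta\varphi)(x)$, so the formula reads $M^{-1}=A_\beta$. We need not show
beforehand that this value exists or that $A_\beta\varphi\in\Cp$. Both facts
come out of the proof.

\subsection{Expanding $\beta$}\label{sect:beta}
Put $\epsilon_j=q^j1_{\fp^j}$ and $w_j=\epsilon_j-\epsilon_{j-1}$. Additive
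convolution with $\epsilon_j$ is averaging over cosets of $\fp^j$. Hence
\begin{equation}\label{eqn:avg}
\epsilon_i*w_j=w_j\quad(i\ge j),\qquad \epsilon_i*w_j=0\quad(i<j).
\end{equation}

\begin{lem}\label{lem:beta}
For every test function $\Phi$,
\[ \brac{\beta,\Phi}=\sum_{j\ge1}q^{j(n-1)}
\bigl((w_j*\Phi)(1)-(w_j*\Phi)(0)\bigr), \]
and the sum is finite. In particular, $\beta$ is supported on $\cO$ and
annihilates functions that are constant on $\cO$.
\end{lem}

\begin{proof}
If $\abs s=q^{-v}$, then
\[ \sum_{j\in\bZ}q^{j(n-1)}w_j(s)=(1-q^{n-1})\sum_{j\le v}q^{jn}
=\frac{1-q^{n-1}}{1-q^{-n}}\,\abs s^{-n}. \]
Integrate termwise against $\Phi(a+s)-\Phi(a)$, which is bounded and vanishes
near $s=0$. As $w_j$ is even and has integral $0$, the $j$th term gives
$q^{j(n-1)}(w_j*\Phi)(a)$, which vanishes for large $j$. Now subtract the case
$a=0$ from the case $a=1$. The terms with $j\le0$ cancel, because those $w_j$
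are invariant under translation by $\cO$.
\end{proof}

\subsection{The main computation}
Fix $f\in\Cp^{K_\ell}$ and let $L=\{\eta\in F^{n-1}:\norm\eta\le q^\ell\}$.
Define two functions on $F$ by
\[ \Phi(s)=\int_L Mf(s,\eta)\,d\eta,\qquad
h(s)=\abs s^{-n}f(s^{-1}e_1),\quad h(0)=0. \]
Both are locally constant, since $h$ vanishes near $0$.

\begin{lem}\label{lem:key}
For $j\ge1$ one has $q^{j(n-1)}\,w_j*\Phi=w_j*h$.
\end{lem}

\begin{proof}
Fix $a\in F$. Put $w(s)=w_j(a-s)$ and $\phi(s,\eta)=w(s)1_L(\eta)$, so that
$\phi\in\Cp$. For $u\in F^\times$ and $z\in F^{n-1}$, solving
$su+\eta\cdot z=1$ for $s$ gives
\[ M\phi(u,z)=\abs u^{-1}\int_L w\bigl(u^{-1}-\eta\cdot z/u\bigr)\,d\eta . \]
The homomorphism $\eta\mapsto\eta\cdot z/u$ maps $L$ onto the ball of radius
$q^\ell\norm z/\abs u$ about $0$. So the integral is $q^{\ell(n-1)}$ times the
average of $w$ over a coset of this ball, and \eqref{eqn:avg} yields
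\[ M\phi(u,z)=\begin{cases}
q^{\ell(n-1)}\abs u^{-1}w(u^{-1})&\text{if }\norm z\le q^{-\ell-j}\abs u,\\
0&\text{otherwise.}\end{cases} \]
By local constancy, $M\phi$ also vanishes where $u=0$.

On the cone $\norm z\le q^{-\ell-j}\abs u$ we have $f(u,z)=f(ue_1)$ by
\eqref{eqn:orbit}. For fixed $u$, the section of this cone has volume
$(q^{-\ell-j}\abs u)^{n-1}$. Therefore \eqref{eqn:sym} gives
\[ (w_j*\Phi)(a)=\int f\,M\phi
=q^{-j(n-1)}\int_{F^\times}w(u^{-1})f(ue_1)\abs u^{n-2}\,du . \]
The substitution $u=s^{-1}$ turns the last integral into $(w_j*h)(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonarch}}
\subsubsection{A left inverse}
We claim that for $f\in\Cp$ and $x\ne0$,
\begin{equation}\label{eqn:left}
I_\Lambda(Mf,x)=f(x)\quad\text{for all sufficiently large }\Lambda .
\end{equation}
By \eqref{eqn:equiv}, $I_\Lambda(M(gf),gx)=I_{g^T\Lambda}(Mf,x)$, so we may
take $x=e_1$. Choose $\ell$ with $f\in\Cp^{K_\ell}$, and let
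$\Lambda\supset\cO\times L$.

For $s\in\cO$, the condition $(s,\eta)\in\Lambda$ does not depend on $s$. If
$\eta\notin L$, neither does $Mf(s,\eta)$, by \eqref{eqn:orbit}. So on $\cO$
the function $s\mapsto\int(1_\Lambda Mf)(s,\eta)\,d\eta$ differs from $\Phi$
by a constant. Lemmas~\ref{lem:beta} and \ref{lem:key} now give
\[ I_\Lambda(Mf,e_1)=\brac{\beta,\Phi}
=\sum_{j\ge1}\bigl((w_j*h)(1)-(w_j*h)(0)\bigr). \]
For $a\in\cO$ the sum $\sum_{j\ge1}(w_j*h)(a)$ telescopes to
$h(a)-\int_\cO h$. Hence the right side is $h(1)-h(0)=f(e_1)$. This proves
\eqref{eqn:left}, and in particular $M$ is injective.

\subsubsection{Surjectivity}
Let a variable $T$ act on $\Cp^{K_\ell}$ and $\Cm^{K_\ell}$ by
\[ (Tf)(x)=f(\varpi^{-1}x),\qquad (T\varphi)(\xi)=q^{-n}\varphi(\varpi\xi). \]
It moves supports towards $0$ in the first space and towards infinity in the
second. Thus Laurent series in $T$ act by locally finite sums, and both spaces
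are vector spaces over the field $E((T))$. In each of them, the indicator
functions of the finitely many $K_\ell$-orbits in $\{\norm x=1\}$ form a
basis.

The map $M$ commutes with $T$ by \eqref{eqn:equiv}, and then with Laurent
series by \eqref{eqn:local}. So $M:\Cp^{K_\ell}\to\Cm^{K_\ell}$ is an
injective linear map between spaces of the same finite dimension, and it is
onto. Every $\varphi\in\Cm$ is therefore of the form $Mf$, and
\eqref{eqn:left} is the required formula.\qed

\section{$F$ Archimedean}\label{sect:arch}

In this section $F$ is $\bR$ or $\bC$. We regard $F^n$ as the Euclidean space
$\bR^{dn}$, with unit sphere $S$.

\subsection{Spherical harmonics}
For $F=\bR$, let $H^k$ be the space of homogeneous harmonic polynomials of
degree $k$. For $F=\bC$, let $H^{p,q}$ be the space of harmonic polynomials
satisfying $Y(tx)=t^p\bar t^{\,q}Y(x)$ for $t\in\bC$, and put
\[ k=p+q,\qquad m=\min(p,q). \]
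The letter $H$ stands for any one of these spaces.

\begin{thm}[{\cite[Introduction, \S3]{He}, \cite[Chapter 12]{Rud}}]
\label{thm:sph}
The spaces $H$, restricted to $S$, are irreducible and pairwise inequivalent
representations of $K$. Their Hilbert direct sum is $L^2(S)$.
\end{thm}

A $K$-finite function involves only finitely many $K$-types. Expanding it on
each sphere about $0$, we get
\[ \C_\pm=\bigoplus_H\C_\pm(\bR_{>0})\otimes H,\qquad
(u\otimes Y)(r\omega)=u(r)Y(\omega)\quad(r>0,\ \omega\in S). \]
Here $\Cp(\bR_{>0})$ and $\Cm(\bR_{>0})$ consist of the smooth functions
vanishing for large $r$ and for small $r$, respectively.

\subsection{Operators on the half-line}
Write $\cD=\Cp(\bR_{>0})$. On $\cD$ we have the multiplication operators $r^a$
and the differential operators
\[ \partial=-\frac d{dr},\qquad D=\frac1{2r}\,\partial,\qquad
\vartheta=r\partial . \]
For an integer $N\ge1$ and $\mu=N/2$, we also have the Abel integral
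\begin{equation}\label{eqn:abel}
\begin{aligned}
(I^\mu g)(r)&=\pi^{-\mu}\int_{\bR^N}g\bigl(\sqrt{r^2+\norm y^2}\,\bigr)\,dy\\
&=\frac2{\Gamma(\mu)}\int_r^\infty(t^2-r^2)^{\mu-1}g(t)\,t\,dt .
\end{aligned}
\end{equation}
The first expression shows that $I^\mu$ preserves $\cD$ and equals
$(I^{1/2})^N$. The second shows that $I^1$ is inverse to $D$. Hence $I^{1/2}$
is invertible, with inverse $DI^{1/2}$. We put $I^0=1$.

Thus $r^a$, $D$, $\partial$ and $I^\mu$ are automorphisms of $\cD$. They and
their inverses preserve the property of vanishing on an interval $(R,\infty)$.

\subsection{Factoring $M$}
The formula
\[ (\Inv\varphi)(x)=\norm x^{-dn}\varphi\bigl(\bar x/\norm x^2\bigr) \]
defines an involution that exchanges $\Cp$ and $\Cm$. Put
$\widetilde M=\Inv\circ M$. For $\omega\in S$, let $\omega^\perp$ be the
orthogonal complement of $F\omega$. If $\xi=\bar\omega/r$, then the hyperplane
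$\xi\cdot x=1$ is $r\omega+\omega^\perp$, and $d\mu_\xi$ is $r^d$ times its
Euclidean measure. So
\begin{equation}\label{eqn:Mtilde}
\widetilde Mf(r\omega)=r^{-d(n-1)}\int_{\omega^\perp}f(r\omega+y)\,dy .
\end{equation}

The Euclidean structure attaches to a polynomial $Y$ a constant coefficient
differential operator $Y(\nabla)$.

\begin{lem}[Hobson]\label{lem:hobson}
If $Y$ is harmonic and homogeneous of degree $k$, and $\Psi\in\cD$, then
\[ Y(-\tfrac12\nabla)\,\Psi(\norm x)=Y(x)\,(D^k\Psi)(\norm x). \]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. In real orthonormal
coordinates, $kY=\sum x_iY_i$, where $Y_i=\partial Y/\partial x_i$ is harmonic
of degree $k-1$. So $k$ times the left side equals
\[ -\frac12\sum_i\frac\partial{\partial x_i}\bigl(Y_i\,D^{k-1}\Psi\bigr)
=-\frac12(\Delta Y)\,D^{k-1}\Psi+\sum_ix_iY_i\,D^k\Psi=kY\,D^k\Psi. \qedhere \]
\end{proof}

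\begin{prop}\label{prop:factor}
For $u\in\cD$ and $Y\in H$ one has
$\widetilde M(u\otimes Y)=(T_Hu)\otimes Y$, where $T_H$ is the operator
\begin{align}
T_k&=2^{-k}\pi^{\frac{n-1}2}\,r^{1-n}\,\partial^k\,I^{k+\frac{n-1}2}\,r^{-k}
&&\text{if }H=H^k,\label{eqn:Tk}\\
T_{p,q}&=\pi^{n-1}\,r^{2-2n+2m-k}\,D^m\,r^{2k-2m}\,I^{n+m-1}\,r^{-k}
&&\text{if }H=H^{p,q}.\label{eqn:Tpq}
\end{align}
\end{prop}

\begin{proof}
Put $\Psi=I^kr^{-k}u$. By Lemma~\ref{lem:hobson},
$u\otimes Y=Y(-\frac12\nabla)\Psi(\norm x)$.

Fix $\omega\in S$. For a smooth function $f$ with bounded support and
$t\in F^\times$, set $\cR f(t)=\int_{\omega^\perp}f(t\omega+y)\,dy$. The
operator $\cR$ commutes with derivatives in $t$ and kills derivatives in $y$.
Hence
\[ \cR\circ Y(-\tfrac12\nabla)=Y_\omega(-\tfrac12\nabla_t)\circ\cR,
\qquad\text{where }Y_\omega(t)=Y(t\omega). \]
Let $\nu=d(n-1)/2$ and $\psi=I^{\nu+k}r^{-k}u$. By \eqref{eqn:abel}, $\cR$
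sends $\Psi(\norm x)$ to $\pi^\nu\psi(\abs t)$. So \eqref{eqn:Mtilde} becomes
\[ \widetilde M(u\otimes Y)(r\omega)=\pi^\nu r^{-2\nu}\,
\bigl[Y_\omega(-\tfrac12\nabla_t)\,\psi(\abs t)\bigr]_{t=r}. \]

If $F=\bR$, then $Y_\omega(t)=Y(\omega)t^k$, and this is \eqref{eqn:Tk}.

If $F=\bC$, then $Y_\omega(t)=Y(\omega)t^p\bar t^{\,q}$, so
\[ Y_\omega(-\tfrac12\nabla_t)=Y(\omega)\,
(-\partial/\partial t)^q(-\partial/\partial\bar t)^p. \]
On functions of $\abs t$, the operators $-\partial/\partial\bar t$ and
$-\partial/\partial t$ act as $tD$ and $\bar tD$. Thus
$(-\partial/\partial\bar t)^p$ takes $\psi(\abs t)$ to
\[ t^p(D^p\psi)(\abs t)=\bar t^{\,-p}\,(r^{2p}D^p\psi)(\abs t), \]
and $(-\partial/\partial t)^q$ takes this to
$\bar t^{\,q-p}(D^qr^{2p}D^p\psi)(\abs t)$. For $p\ge q$ we have $q=m$ and
$p=k-m$, and setting $t=r$ gives \eqref{eqn:Tpq}. For $p<q$, exchange the
roles of $t$ and $\bar t$.
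\end{proof}

\begin{cor}\label{cor:iso}
The map $M:\Cp\to\Cm$ is bijective. If $f\in\Cp$ and $Mf$ vanishes for
$\norm\xi<1/R$, then $f$ vanishes for $\norm x>R$.
\end{cor}

\begin{proof}
Every factor of $T_H$ is an automorphism of $\cD$ whose inverse preserves
vanishing on $(R,\infty)$.
\end{proof}

\subsection{Convolution}
To compare $T_H^{-1}$ with the formulas of \cite{W1}, we translate
convolutions into the operators above. For a distribution $\gamma$ on
$\bR_{>0}$ supported in $(0,1]$, and $f$ in $\Cp$ or $\cD$, put
\[ (\gamma*f)(x)=\brac{\gamma(t),f(x/t)}. \]
Then $\gamma*(v\otimes Y)=(\gamma*v)\otimes Y$. Let $\Theta$ be the operator
$\gamma(t)\,dt\mapsto-\frac d{dt}\bigl(t\gamma(t)\bigr)\,dt$, and let
\[ \kappa_{a,\mu}=\frac2{\Gamma(\mu)}\,t^{a-1}(1-t^2)_+^{\mu-1}\,dt
\quad(\mu>0),\qquad \kappa_{a,0}=\delta(1-t). \]
The second definition is the limit of the first as $\mu\to0$. For $v\in\cD$,
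\begin{equation}\label{eqn:dict}
(\Theta\gamma)*v=\gamma*\vartheta v=\vartheta(\gamma*v),\qquad
\kappa_{a,\mu}*v=r^aI^\mu r^{-a-2\mu}v .
\end{equation}
The first rule is integration by parts. The second is the substitution
$t\mapsto r/t$ in \eqref{eqn:abel}.

\subsection{The non-$K$-finite situation}
This subsection is not needed for the main theorem. Over $\bR$, the next
statement is proved in \cite{W1} from Helgason's support theorem. We keep the
underlying idea of convexity, but Corollary~\ref{cor:iso} is enough to carry
it out.

\begin{cor}
There is a function $\varphi\in C_c^\infty(F^n\setminus\{0\})$ that is not
$Mf$ for any smooth $f$ on $F^n\setminus\{0\}$ with bounded support.
\end{cor}

\begin{proof}
Let $f$ be smooth with bounded support, and suppose that $Mf$ vanishes on the
open unit ball. The $K$-isotypic components of $f$ lie in $\Cp$ and are
weighted averages of $K$-translates of $f$. By \eqref{eqn:equiv}, their
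transforms also vanish on the ball. Corollary~\ref{cor:iso} and
Theorem~\ref{thm:sph} then show that $f(x)=0$ for $\norm x>1$. Applying
\eqref{eqn:equiv} again, we conclude: if $Mf$ vanishes on a $G$-translate of
the open unit ball that contains $\xi$, then $f(x)=0$ whenever
$\abs{\xi\cdot x}>1$.

Choose $\varphi$ supported in $\{\abs{\xi_1},\abs{\xi_2}\ge\frac12\}$ with
$\varphi(e_1+e_2)\ne0$, and suppose $\varphi=Mf$. Each of $3e_1$ and $3e_2$
lies in a thin $G$-translate of the ball on which $\varphi$ vanishes. So $f$
is supported in $\{\abs{x_1},\abs{x_2}\le\frac13\}$. This set misses the
hyperplane $x_1+x_2=1$, so $\varphi(e_1+e_2)=0$, a contradiction.
\end{proof}

\section{$F$ real}\label{sect:real}

\subsection{Radon inversion formula}

\begin{thm}\label{thm:real}
The map $M:\Cp\to\Cm$ is bijective. On $\Cm(\bR_{>0})\otimes H^k$ its inverse
is $\varphi\mapsto\beta_k*\Inv\varphi$, where
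\[ \beta_k=\frac{t^{k-1}}{2^{n+k-2}\,\pi^{\frac{n-1}2}\,
\Gamma(\frac{n+2k-1}2)}\Bigl(-\frac d{dt}\Bigr)^{n+k-1}
\Bigl(t^{1-k}(1-t^2)_+^{\frac{n+2k-3}2}\Bigr)\,dt \]
and derivatives are taken in the sense of distributions.
\end{thm}

\begin{lem}\label{lem:dup}
For every integer $N\ge0$ one has
$I^{N/2}\,r^{-1}\partial^N\,I^{N/2}=2^Nr^{N-1}$ on $\cD$.
\end{lem}

\begin{proof}
Call the left side $S_N$. Then $S_0=r^{-1}$ and $S_1=2I^{1/2}DI^{1/2}=2$. We
use the relations
\[ \partial^2I^1=2(\vartheta-1),\qquad
\vartheta I^{N/2}=I^{N/2}(\vartheta-N),\qquad
r^{N-1}(\vartheta-N-1)=2Dr^{N+1}. \]
The first and third follow from the product rule. The second follows from the
substitution $y\mapsto ry$ in \eqref{eqn:abel}. By induction,
\[ S_{N+2}=2I^1S_N(\vartheta-N-1)=2^{N+2}I^1Dr^{N+1}=2^{N+2}r^{N+1}.
\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}
By Proposition~\ref{prop:factor} and Corollary~\ref{cor:iso}, it suffices to
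show that $\beta_k*T_ku=u$ for $u\in\cD$. Put $N=n+2k-1$ and
$P(s)=(s-n+1)(s-n+2)\cdots(s+k-1)$. Then
\[ P(\Theta)=t^{k-1}\Bigl(-\frac d{dt}\Bigr)^{n+k-1}t^n,\qquad
P(\vartheta)=r^k\,\partial^{n+k-1}\,r^{n-1}. \]
Indeed, both sides of these identities multiply $t^{-s-1}dt$, respectively
$r^{-s}$, by $P(s)$, and a differential operator is determined by its effect
on powers. Hence
\begin{equation}\label{eqn:betak}
\beta_k=2^{1-n-k}\pi^{\frac{1-n}2}\,P(\Theta)\,\kappa_{2-n-k,\,N/2},
\end{equation}
and \eqref{eqn:dict} gives
\[ \beta_k*v=2^{1-n-k}\pi^{\frac{1-n}2}\,
r^{2-n-k}\,I^{N/2}\,r^{-1}\partial^{n+k-1}\,r^{n-1}v . \]
Substitute $v=T_ku$ from \eqref{eqn:Tk} and apply Lemma~\ref{lem:dup}:
\[ \beta_k*T_ku=2^{-N}r^{2-n-k}\bigl(I^{N/2}r^{-1}\partial^NI^{N/2}\bigr)
r^{-k}u=r^{2-n-k}\,r^{N-1}\,r^{-k}u=u. \]
This proves the theorem.\qed

\section{$F$ complex}\label{sect:complex}

\subsection{Radon inversion formula}

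\begin{thm}\label{thm:complex}
The map $M:\Cp\to\Cm$ is bijective. On $\Cm(\bR_{>0})\otimes H^{p,q}$ its
inverse is $\varphi\mapsto\beta_{p,q}*\Inv\varphi$, where $m=\min(p,q)$ and
\[ \beta_{p,q}=\frac1{2^{n+m-2}\,\pi^{n-1}\,\Gamma(m)}
\prod_{j=1}^{n+m-1}\Bigl(-\frac d{dt}\cdot t+p+q-2j\Bigr)
\Bigl(t^{1-2n-p-q}(1-t^2)_+^{m-1}\Bigr)\,dt . \]
For $m=0$, the expression $\frac2{\Gamma(m)}(1-t^2)_+^{m-1}dt$ means
$\delta(1-t)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:complex}}
The involution $\Inv$ exchanges the types $H^{p,q}$ and $H^{q,p}$, and
$T_{q,p}=T_{p,q}$. By Proposition~\ref{prop:factor} and
Corollary~\ref{cor:iso}, it therefore suffices to show that convolution with
$\beta_{p,q}$ is inverse to $T_{p,q}$.

Put $l=n+m-1$ and $Q(s)=\prod_{j=1}^l\bigl(\frac{s+k}2-j\bigr)$. Then
\begin{equation}\label{eqn:betapq}
\beta_{p,q}=\pi^{1-n}\,Q(\Theta)\,\kappa_{2-2n-k,\,m}.
\end{equation}
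Moreover $Q(\vartheta)=r^kD^lr^{2l-k}$, because both sides multiply $r^{-s}$
by $Q(s)$. So \eqref{eqn:dict} gives
\[ \beta_{p,q}*v=\pi^{1-n}\,r^k\,D^{n+m-1}\,r^{2m-2k}\,I^m\,
r^{k+2n-2-2m}\,v . \]
This is the product of the inverses of the factors in \eqref{eqn:Tpq}, taken
in reverse order.\qed

\begin{rem}
The Mellin transforms of $\beta_k$ and $\beta_{p,q}$ given in \cite{W1} can be
read off from \eqref{eqn:betak} and \eqref{eqn:betapq}. For large
$\operatorname{Re}s$, the operator $\Theta$ multiplies $\brac{\gamma,t^s}$ by
$s$, and the Beta integral gives
$\brac{\kappa_{a,\mu},t^s}=\Gamma(\frac{s+a}2)/\Gamma(\frac{s+a}2+\mu)$.
\end{rem}

\end{document}
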